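\documentclass[12pt]{article}
\usepackage{amsthm,amsfonts,amsmath}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{prob}{Problem}
\newtheorem*{defn}{Definition}
\begin{document}
\title{The Degree of an Identity of a Tensor Product}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
If two algebras satisfy polynomial identities of degrees $a$ and $b$, then by
the work of Regev and Latyshev their tensor product satisfies one of degree
$O(a^2b^2)$. We prove that in characteristic zero it satisfies an identity of
degree $O(ab(a+b))$ modulo a nilpotent ideal, and that this order is best
possible. The nilpotent ideal is not needed if the $T$-ideals of both factors
are products of verbally semiprime $T$-ideals. We do not know whether it can
always be removed.
\end{abstract}

\section{Regev's Bound}
All algebras will be associative, not necessarily unital, over a field $F$ of
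characteristic zero. We write $T(A)$ for the ideal of identities of $A$, and
we say that $C$ lies in the variety of $A$ if $T(A)\subseteq T(C)$. For a
non-zero $T$-ideal $\Gamma$, let $\deg\Gamma$ be the least degree of a non-zero
element. It is attained by a multilinear polynomial. We set
$\deg A=\deg T(A)$.

Regev proved in~\cite{R} that the tensor product of two p.i.\ algebras is again
p.i. We may therefore define
$$R(a,b)=\sup\{\deg(A\otimes B)\mid \deg A\le a,\ \deg B\le b\}.$$
His proof is a counting argument. The codimensions satisfy
$c_n(A\otimes B)\le c_n(A)c_n(B)$, and Latyshev~\cite{L} showed that
$c_n(A)\le(a-1)^{2n}$. There is an identity of degree $n$ as soon as the
$n$-th codimension is less than $n!$, and so for $a,b\ge2$
\begin{equation}\label{eq:RL}
R(a,b)\le\lceil e(a-1)^2(b-1)^2\rceil.
\end{equation}
Matrix algebras are far from attaining this bound. By the Amitsur--Levitzki
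theorem~\cite{AL}, $\deg M_k(F)=2k$, so they give only
$R(a,b)\ge2\lfloor a/2\rfloor\lfloor b/2\rfloor$.

\begin{prob} Find the true order of the degree in Regev's theorem.\end{prob}

We will solve this problem modulo nilpotent ideals. Let $\deg_*A$ be the
minimum of $\deg(A/N)$ over all nilpotent ideals $N$ of $A$, and let
$$R_*(a,b)=\sup\{\deg_*(A\otimes B)\mid \deg A\le a,\ \deg B\le b\}.$$
Clearly $R_*(a,b)\le R(a,b)$.

\begin{thm}\label{main} For all $a,b\ge5$,
$$\frac{ab(a+b)}{200}\le R_*(a,b)\le 64\,ab(a+b).$$
In particular, $R(a,b)\ge ab(a+b)/200$.
\end{thm}

In Section~5 we show that the upper bound holds for $\deg(A\otimes B)$ itself
when $T(A)$ and $T(B)$ are products of verbally semiprime $T$-ideals. This
solves the problem for that class. In Section~6 we compute $\deg(A\otimes B)$,
up to absolute constants, for every pair of verbally semiprime algebras.

These results fall short of a complete solution. For arbitrary algebras they
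place $R(a,a)$ between constant multiples of $a^3$ and $a^4$, and we have not
been able to improve~(\ref{eq:RL}) in that generality.

The proofs rest on Kemer's structure theory, on the description of trace
identities by Razmyslov and Berele, and on an identity of Samoilov. Together,
the last two already determine the degree of a single algebra $M_{p,q}$ up to
a constant factor. What we add is a Young diagram which does the same for any
finite family of such algebras, and an estimate for its growth under tensor
products.

\section{Properties of Verbally Prime Algebras}
Let $E=E_0\oplus E_1$ be the unital Grassmann algebra on countably many
generators. For $p,q\ge0$, the algebra $M_{p,q}\subseteq M_{p+q}(E)$ consists
of the matrices whose two diagonal blocks, of sizes $p$ and $q$, have even
entries, and whose other two blocks have odd entries. We take $M_{0,0}=0$.
Note that $M_{p,q}\cong M_{q,p}$, that $M_{p',q'}$ embeds in $M_{p,q}$ if
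$p'\le p$ and $q'\le q$, and that
\begin{equation}\label{eq:mat}M_k(F)\otimes M_{p,q}\cong M_{kp,kq}.\end{equation}
The algebras $M_{p,0}$ and $M_p(F)$ have the same identities.

A $T$-ideal $\Gamma$ is \emph{verbally prime} if a product of two $T$-ideals
lies in $\Gamma$ only when one of the factors does. It is \emph{verbally
semiprime} if the square of a $T$-ideal lies in $\Gamma$ only when that
$T$-ideal does. We apply the same words to an algebra $A$ when they apply to
$T(A)$. The next two theorems are from~\cite{K}; for the second, see
also~\cite{R2}.

\begin{thm}[Kemer]\label{kemer} The non-zero proper verbally prime $T$-ideals
are the ideals $T(M_{p,q})$, with $p\ge q$ and $p\ge1$, and the ideals
$T(M_n(E))$, with $n\ge1$. Each non-zero verbally semiprime $T$-ideal is a
finite, possibly empty, intersection of these. Each non-zero $T$-ideal $\Gamma$
lies in a verbally semiprime $T$-ideal $\sqrt\Gamma$, some power of which lies
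in $\Gamma$.
\end{thm}

\begin{thm}[Kemer]\label{tensor} $T(E\otimes E)=T(M_{1,1})$ and
$$T(M_{p,q}\otimes M_{r,s})=T(M_{pr+qs,\;ps+qr}).$$
\end{thm}

The algebra $M_{p,q}$ has a trace, given by the difference of the traces of
the two diagonal blocks. As usual, we identify $FS_n$ with the multilinear
pure trace polynomials of degree $n$, by letting each cycle $(i_1\,\ldots\,i_k)$
of a permutation contribute a factor $tr(x_{i_1}\cdots x_{i_k})$. The following
is proved in~\cite{Ra} and~\cite{B}; compare the hook theorem of Berele and
Regev~\cite{BR}.

\begin{thm}[Razmyslov, Berele]\label{trace} Let $p+q\ge1$. The pure trace
identities of $M_{p,q}$ in $FS_n$ form the sum of the simple two-sided ideals
indexed by the partitions $\lambda$ of $n$ with $\lambda_{p+1}\ge q+1$.
\end{thm}

In the other direction we have the main result of~\cite{S}. When $pq=0$ it is
the Amitsur--Levitzki theorem.

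\begin{thm}[Samoilov]\label{sam} If $p+q\ge1$, then $M_{p,q}$ satisfies a
polynomial identity of degree $2(pq+p+q)-\min(p,q)$.
\end{thm}

In particular,
\begin{equation}\label{eq:sam}\deg M_{i-1,j-1}\le 2ij\qquad\mbox{for all }i,j\ge1.\end{equation}
Finally, we will often use this standard fact.

\begin{lem}\label{var} If $A$ lies in the variety of $A'$ and $B$ lies in the
variety of $B'$, then $A\otimes B$ lies in the variety of $A'\otimes B'$.
\end{lem}
\begin{proof} Let $V_n$ be the span of the monomials
$x_\sigma=x_{\sigma(1)}\cdots x_{\sigma(n)}$. A multilinear polynomial need only
be tested on simple tensors. Hence $\sum c_\sigma x_\sigma$ is an identity of
$A\otimes B$ if and only if
$$\sum c_\sigma\,x_\sigma\otimes x_\sigma\in
(T(A)\cap V_n)\otimes V_n+V_n\otimes(T(B)\cap V_n).$$
This space contains the corresponding space for $A'$ and $B'$, and in
characteristic zero the multilinear identities determine all the others.
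\end{proof}

For example, $M_n(E)$ embeds in $M_n(F)\otimes E\otimes E$. So, by
Theorem~\ref{tensor} and~(\ref{eq:mat}), it lies in the variety of $M_{n,n}$.

\section{The Diagram of an Algebra}
By a \emph{diagram} we mean a set $D$ of pairs of positive integers which,
together with $(i,j)$, contains all pairs $(i',j')$ with $i'\le i$ and
$j'\le j$. For a positive integer $m$ we define the dilation
$$mD=\{(u,v)\mid 1\le u\le mi,\ 1\le v\le mj\mbox{ for some }(i,j)\in D\}.$$
It is obtained by replacing each box of $D$ with an $m\times m$ square, so
$|mD|=m^2|D|$.

\begin{defn} The diagram $D(A)$ of a p.i.\ algebra $A$ is the set of all
$(i,j)$ such that $M_{i-1,j-1}$ lies in the variety of $A$.
\end{defn}

\begin{lem}\label{lower} $|D(A)|\le\deg A+1$.\end{lem}
\begin{proof} Let $f$ be a non-zero multilinear identity of $A$ of degree
$a=\deg A$. Distinct monomials of $f$ give distinct $(a+1)$-cycles in
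$tr(fx_{a+1})$, so this is a non-zero element of $FS_{a+1}$. Choose a partition
$\lambda$ of $a+1$ at which it has a non-zero component. If $(i,j)\in D(A)$ and
$(i,j)\ne(1,1)$, then $tr(fx_{a+1})$ vanishes on $M_{i-1,j-1}$, and
Theorem~\ref{trace} gives $\lambda_i\ge j$. Hence $D(A)$ is contained in the
Young diagram of $\lambda$.
\end{proof}

The next lemma is a converse, up to a constant factor.

\begin{lem}\label{upper} Let $D$ be a finite, non-empty diagram. There is a
non-zero polynomial of degree at most $8|D|$ which is an identity of
$M_{i-1,j-1}$ for every $(i,j)\in D$.
\end{lem}
\begin{proof} Let $h_j$ be the number of $i$ with $(i,j)\in D$, so that
$h_1\ge h_2\ge\cdots$ and $\sum h_j=|D|$. For each $t\ge0$ with $h_{2^t}>0$, we
use~(\ref{eq:sam}) to choose a non-zero identity $f_t$ of
$M_{h_{2^t}-1,\;2^{t+1}-1}$ with
$$\deg f_t\le 2^{t+2}h_{2^t}\le 8\sum_{2^{t-1}<j\le2^t}h_j.$$
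The product of the $f_t$ is non-zero, since the free algebra is a domain, and
its degree is at most $8|D|$. Given $(i,j)\in D$, take $t$ with
$2^t\le j<2^{t+1}$. Then $i\le h_{2^t}$, so $f_t$ vanishes on $M_{i-1,j-1}$,
and so does the product.
\end{proof}

At the cost of doubling the diagram, we can avoid the algebras $M_n(E)$.

\begin{lem}\label{cover} Let $\deg A\le a$, and let $P$ be one of the algebras
listed in Theorem~\ref{kemer} which lies in the variety of $A$. Then $P$ lies
in the variety of some $M_{p,q}$ with
$$q\le p,\qquad 1\le p\le a/2,\qquad (p+1,q+1)\in 2D(A).$$
\end{lem}
\begin{proof} If $P=M_{p,q}$, then $(p+1,q+1)\in D(A)\subseteq2D(A)$. If
$P=M_n(E)$, take $p=q=n$. With $h=\lfloor n/2\rfloor$, the algebra $M_{h,h}$
embeds in $P$. Hence $(h+1,h+1)\in D(A)$, and $n+1\le2(h+1)$. In both cases $P$
contains $M_p(F)$, and so $2p\le a$.
\end{proof}

\section{Proof of the Main Theorem}
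We begin with the verbally semiprime case.

\begin{lem}\label{semi} Let $A$ and $B$ be verbally semiprime, with
$\deg A\le a$ and $\deg B\le b$. Then $\deg(A\otimes B)\le64\,ab(a+b)$.
\end{lem}
\begin{proof} We may assume that $A$ and $B$ are non-zero. By
Theorem~\ref{kemer} and Lemma~\ref{cover}, $A$ lies in the variety of a finite
direct sum of algebras $M_{p,q}$ with $q\le p\le a/2$ and
$(p+1,q+1)\in2D(A)$. In the same way, $B$ lies in the variety of a finite
direct sum of algebras $M_{r,s}$ with $s\le r\le b/2$ and
$(r+1,s+1)\in2D(B)$. By Lemma~\ref{var} and Theorem~\ref{tensor}, it is enough
to find a common identity of all the algebras $M_{u,v}$, where
$$u=pr+qs\le2pr,\qquad v=ps+qr.$$

If $qr\le ps$, then $v\le2ps$. Since $2p\le a$, we get $u+1\le a(r+1)$ and
$v+1\le a(s+1)$, and therefore $(u+1,v+1)\in2aD(B)$. If $ps\le qr$, then
$v\le2qr$. In this case $u+1\le b(p+1)$ and $v+1\le b(q+1)$, and therefore
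$(u+1,v+1)\in2bD(A)$. So all of the pairs $(u+1,v+1)$ belong to the diagram
$$D=2aD(B)\cup2bD(A).$$
By Lemma~\ref{lower},
$$|D|\le4a^2(b+1)+4b^2(a+1)\le8ab(a+b),$$
and Lemma~\ref{upper} gives the required identity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For the upper bound, let $N_A$ be the ideal of values of $\sqrt{T(A)}$ on $A$,
and define $N_B$ in the same way. These ideals are nilpotent, and so is
$$N=N_A\otimes B+A\otimes N_B.$$
Let $A'$ and $B'$ be the relatively free algebras of countable rank defined by
$\sqrt{T(A)}$ and $\sqrt{T(B)}$. They are verbally semiprime, with
$\deg A'\le a$ and $\deg B'\le b$. By Lemma~\ref{var}, the quotient
$$(A\otimes B)/N\cong(A/N_A)\otimes(B/N_B)$$
lies in the variety of $A'\otimes B'$. Now apply Lemma~\ref{semi}.

For the lower bound we may assume that $a\ge b$. Let $k=\lfloor a/2\rfloor$,
and let $q$ be the largest integer with $2q^2+3q\le b$. Since $b\ge5$, we have
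$q\ge1$. Take $A=M_k(F)$ and $B=M_{q,q}$. Then $\deg A\le a$ and
$\deg B\le b$ by Theorem~\ref{sam}, and $C=A\otimes B$ is isomorphic to
$M_{kq,kq}$.

If $N$ is a nilpotent ideal of $C$, then some power of $T(C/N)$ lies in $T(C)$.
Since $C$ is verbally prime, this forces $T(C/N)=T(C)$. Hence, by
Lemma~\ref{lower},
\begin{equation}\label{eq:ex}\deg_*C=\deg C\ge(kq+1)^2-1\ge k^2q^2.\end{equation}
The maximality of $q$ gives $b<2q^2+7q+5\le14q^2$, and $a\ge5$ gives
$k\ge2a/5$. Therefore
$$k^2q^2\ge\frac{2a^2b}{175}\ge\frac{ab(a+b)}{175},$$
which completes the proof.
\end{proof}

When $a\ge b$ and $b$ tends to infinity, (\ref{eq:ex}) gives the better
estimate $R(a,b)\ge(\frac18-o(1))a^2b$.

\section{Products of $T$-Ideals}
We now remove the nilpotent ideal for a class of algebras whose radicals can
have arbitrarily large index of nilpotence. Since the free algebra is a domain
and $T$-ideals are homogeneous, we have
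$\deg(\Gamma_1\cdots\Gamma_s)=\sum\deg\Gamma_i$.

\begin{thm}\label{prod} Suppose that $T(A)$ and $T(B)$ contain products of
non-zero verbally semiprime $T$-ideals, and that these products have degrees
$a$ and $b$. Then $\deg(A\otimes B)\le64\,ab(a+b)$.
\end{thm}
\begin{proof} Let the products be $\Gamma_1\cdots\Gamma_s$ and
$\Delta_1\cdots\Delta_t$, and set $a_i=\deg\Gamma_i$ and $b_j=\deg\Delta_j$.
Let $I_i$ be the ideal of values of $\Gamma_i$ on $A$, and let $J_j$ be the
ideal of values of $\Delta_j$ on $B$. By Lemmas~\ref{var} and~\ref{semi},
$(A/I_i)\otimes(B/J_j)$ has a non-zero identity $f_{ij}$ of degree at most
$64\,a_ib_j(a_i+b_j)$.

Let $A^1$ be $A$ with a unit adjoined. As a right $A$-module it has the
filtration
$$A^1\supseteq I_1\supseteq I_1I_2\supseteq\cdots\supseteq I_1\cdots I_s=0,$$
whose $i$-th factor is annihilated by $I_i$. There is a similar filtration of
$B^1$. Hence the right $A\otimes B$-module $A^1\otimes B^1$ has a filtration
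with $st$ factors, indexed by the pairs $(i,j)$ in lexicographic order, in
which the $(i,j)$ factor is a module over $(A/I_i)\otimes(B/J_j)$.

Let $f$ be the product of the $f_{ij}$ in the same order. Every value of $f$ on
$A\otimes B$ annihilates $A^1\otimes B^1$. In particular it annihilates
$1\otimes1$, and so it is zero. Finally,
\begin{align*}
\deg f&\le64\sum_{i,j}(a_i^2b_j+a_ib_j^2)\\
&=64\Bigl(b\sum_ia_i^2+a\sum_jb_j^2\Bigr)\le64\,ab(a+b).\qedhere
\end{align*}
\end{proof}

If $T(A)$ and $T(B)$ are themselves such products, the theorem applies with
$a=\deg A$ and $b=\deg B$. The example in~(\ref{eq:ex}) is of this kind, so
$ab(a+b)$ is the true order in Regev's theorem for this class.

\section{Computation for Verbally Semiprime Algebras}
The diagram also shows which features of the two factors make the degree of
the product large. Let $A$ be a non-zero verbally semiprime p.i.\ algebra.
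Define $m(A)$ to be the largest $m$ for which $M_m(F)$ lies in the variety of
$A$, and let
$$D^\circ(A)=\{(p,q)\mid p,q\ge1,\ (p+1,q+1)\in D(A)\}.$$
Set $\omega(A)=1+|D^\circ(A)|$ if $E$ lies in the variety of $A$, and
$\omega(A)=0$ otherwise. In the second case $D^\circ(A)$ is empty, because $E$
lies in the variety of $M_{1,1}$.

\begin{thm} Let $A$ and $B$ be non-zero verbally semiprime p.i.\ algebras, and
let
$$\Theta=m(A)m(B)+m(A)^2\omega(B)+m(B)^2\omega(A).$$
Then $\Theta/7\le\deg(A\otimes B)\le648\,\Theta$.
\end{thm}
\begin{proof} Write $m=m(A)$, $n=m(B)$ and $d=\deg(A\otimes B)$. By
Lemma~\ref{var}, the variety of $A\otimes B$ contains $M_{mn}(F)$, so
$mn\le d/2$.

Suppose that $\omega(B)\ne0$. Then this variety contains $M_m(E)$, and so it
contains every $M_{p,q}$ with $p+q\le m$. Lemma~\ref{lower} gives
$d\ge m^2/2$. By~(\ref{eq:mat}) it also contains $M_{u,v}$ for every
$(u,v)\in mD^\circ(B)$. Counting the boxes $(u+1,v+1)$ together with $(1,1)$,
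we get $d\ge m^2|D^\circ(B)|$. Hence $m^2\omega(B)\le3d$, and this is trivially
true if $\omega(B)=0$. By symmetry $n^2\omega(A)\le3d$, and so $\Theta\le7d$.

For the upper bound, let $D^+(B)=D^\circ(B)\cup\{(1,1)\}$ if $\omega(B)\ne0$,
and let $D^+(B)$ be empty otherwise. Then $|D^+(B)|\le\omega(B)$. Write $T(B)$
as an intersection of ideals $T(P)$ as in Theorem~\ref{kemer}. Each such $P$
lies in the variety of some $M_{r,s}$ with $s\le r\le n$, $r\ge1$, and either
$s=0$ or $(r,s)\in3D^+(B)$. This is clear if $P=M_{r,s}$. If $P=M_r(E)$, take
$s=r$ and $h=\max(1,\lfloor r/2\rfloor)$; then $(h,h)\in D^+(B)$ and $r\le3h$.
We treat $A$ in the same way, using algebras $M_{p,q}$.

As before, let $u=pr+qs$ and $v=ps+qr$. If $v=0$, then $q=s=0$ and $u\le mn$.
If $v>0$ and $qr\le ps$, then $s\ge1$, $u+1\le3mr$ and $v+1\le3ms$, so that
$(u+1,v+1)\in9mD^+(B)$. The remaining case is symmetric. Hence all of the pairs
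$(u+1,v+1)$ lie in the union of $9mD^+(B)$, $9nD^+(A)$ and a single column of
length $mn+1$. This diagram has at most $81\,\Theta$ boxes, and
Lemma~\ref{upper} completes the proof.
\end{proof}

Taking $B=M_n(F)$, we see that for a non-zero verbally semiprime p.i.\ algebra
$A$, the degree of $M_n(A)$ lies between two absolute constant multiples of
$n\,m(A)+n^2\omega(A)$.

\end{document}
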